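\documentclass[twoside, a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of Schreiber's theorem]{A short proof of Schreiber's theorem on approximate subgroups in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a half-page proof of Schreiber's theorem that an approximate subgroup of $\bR^d$ stays at bounded Hausdorff distance from a linear subspace. The subspace is the common kernel of the linear forms that are bounded on the set, and the only tool is the compactness of the unit sphere. We also include short derivations of Fish's two extensions of the theorem, concerning Meyer sets and the Heisenberg group.
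\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This note is about the large-scale shape of approximate subgroups. A non-empty subset $\Lambda$ of a group $H$ is an \textit{approximate subgroup} if $\Lambda^{-1}\Lambda \subset F\Lambda$ for some finite $F \subset H$. As in \cite{Fi}, the conditions $e_H \in \Lambda$ and $\Lambda = \Lambda^{-1}$ are imposed only when $H$ is non-commutative.

The structure of finite approximate subgroups is known through a line of work running from Freiman \cite{Fr} to Breuillard, Green and Tao \cite{BGT}. Among the infinite ones, the discrete and relatively dense approximate subgroups of $\bR^d$ were described by Meyer \cite{Me}, and their non-commutative counterparts were introduced by Bj\"orklund and Hartnick \cite{BH}. Schreiber \cite[Proposition 2]{S} showed what happens in $\bR^d$ without relative density: the set is still relatively dense around a linear subspace $L$. Fish \cite{Fi} gave a second proof and an extension to the Heisenberg group. Machado extended the theorem to soluble linear groups \cite{Ma1} and to unipotent $S$-adic groups \cite{Ma2}. Both of his arguments take the Euclidean case as an input.

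In \cite{Fi}, the subspace $L$ is spanned by the asymptotic directions of $\Lambda$. An inductive construction inside a cone shows that $\Lambda$ is close to $L$. To show that $L$ is close to $\Lambda$, one builds a well-spread system of long vectors in $\Lambda$, and proves a uniform estimate by which some vector of the system improves any poor approximation to a point of $L$.

We define $L$ dually, as the common kernel of the linear forms bounded on $\Lambda$. Then $\Lambda$ is close to $L$ almost by definition. If $L$ were not close to $\Lambda$, then larger and larger empty balls centred on $L$ would produce, in the limit, a bounded form that does not vanish on $L$. This is the whole proof. It needs no cones, no system of vectors and no induction.

\begin{remark}
Testing a nearest point of $\Lambda$ against its translates by elements of $\Lambda$ is also the last step of Fish's proof \cite[\S 3.1]{Fi}. The limit (\ref{limit}) below is the classical computation of a Busemann function of Euclidean space. The simplification comes from combining these with the dual choice of $L$. We know Schreiber's paper only through \cite{Fi} and \cite{Ma1}, so we have not been able to compare our argument with his original one.
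\end{remark}

\section{\textbf{Main Results}}

We write $B_r$ for the closed Euclidean ball of radius $r$ about the origin. A set is \textit{discrete} if it has finitely many points in each compact set. For approximate subgroups this is the same as the uniform discreteness used in \cite{Fi}. Discreteness plays no role in Theorem \ref{main-thm}.

\begin{mydef}
Let $H'$ be a subgroup of a locally compact group $H$. A set $\Lambda \subset H$ is \textit{relatively dense around $H'$} if $\Lambda \subset H'C$ and $H' \subset \Lambda C$ for some compact $C \subset H$. When $H' = H$, we say that $\Lambda$ is \textit{relatively dense}.
\end{mydef}

For any left-invariant metric inducing the topology, these inclusions put each of $\Lambda$ and $H'$ in a bounded neighbourhood of the other, which is the formulation in \cite{Fi}.

\subsection{Approximate subgroups in $\bR^d$}

We prove Schreiber's theorem in the following form.

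\begin{thm}[Schreiber]\label{main-thm}
Let $\Lambda \subset \bR^d$ be a non-empty set such that
\begin{equation}\label{hyp}
\Lambda - \Lambda \subset \Lambda + B_K
\end{equation}
for some $K \ge 0$. Consider the linear subspaces
\[
W = \{ u \in \bR^d \, | \, \langle u, \cdot \rangle \mbox{ is bounded on } \Lambda \}, \qquad L = W^{\perp}.
\]
Then $\Lambda \subset L + B_K$, and $L \subset \Lambda + B_R$ for some $R > 0$. In particular, every approximate subgroup of $\bR^d$ is relatively dense around a linear subspace.
\end{thm}

The last sentence follows by taking $K = \max_{f \in F} \|f\|$, and it contains \cite[Theorem 2.2]{Fi}. Note that $L \neq \{0\}$ whenever $\Lambda$ is unbounded. That a bounded error may replace the finite set $F$ was observed in \cite[\S 3]{Ma1}.

\begin{eg}
The set $\bZ \times \{K\} \subset \bR^2$ shows that the radius $K$ in the first inclusion is optimal. The subgroups $N\bZ \subset \bR$ show that $R$ cannot be bounded in terms of $K$ and $d$.
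\end{eg}

A \textit{Meyer set} is a discrete, relatively dense approximate subgroup of $\bR^d$. The first application is a version of \cite[Theorem 2.3]{Fi}.

\begin{thm}[Fish]\label{meyer-thm}
Every infinite discrete approximate subgroup of $\bR^d$ has the form $\Lambda' \cap (L + B_R)$, where $\Lambda'$ is a Meyer set, $L$ is a non-zero subspace and $R > 0$. Conversely, any set of this form for which $\Lambda' + B_{R/2} = \bR^d$ is an infinite discrete approximate subgroup.
\end{thm}

In \cite{Fi} the condition $\Lambda' + B_{R/2} = \bR^d$ appears in both directions, but it has to be dropped from the first.

\begin{eg}
Suppose that $\bZ \times \{0\} = \Lambda' \cap (L + B_R)$ with $\Lambda' \subset \bR^2$ a Meyer set. Then $L = \bR \times \{0\}$. The ball $(1/2, R/2) + B_{R/2}$ lies in $L + B_R$ and misses $\bZ \times \{0\}$, so it misses $\Lambda'$.
\end{eg}

\subsection{Approximate subgroups in the Heisenberg group}

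Let $\omega$ be a symplectic form on $V = \bR^{2n}$. The Heisenberg group $H_{2n+1}$ is the set $V \times \bR$ with the product
\[
(v,z)(v',z') = \left(v + v', z + z' + \tfrac{1}{2}\omega(v,v')\right).
\]
Its centre is $Z = \{0\} \times \bR$, and $\pi$ denotes the projection onto $V$. The second application is \cite[Theorem 2.7]{Fi}.

\begin{thm}[Fish]\label{heis-thm}
Every infinite discrete approximate subgroup $\Lambda \subset H_{2n+1}$ is relatively dense around a non-trivial connected subgroup $H'$. Either $H'$ is abelian or $\pi(\Lambda)$ is discrete.
\end{thm}

\section{\textbf{Approximate subgroups in $\bR^d$}}

\subsection{\textbf{Proof of Theorem \ref{main-thm}}}

Let $u$ be a unit vector for which $M = \sup_{\mu \in \Lambda} \langle u, \mu \rangle$ is finite. By (\ref{hyp}), we have $\langle u, \mu \rangle - \langle u, \lambda \rangle \le M + K$ for all $\lambda, \mu \in \Lambda$. Taking the supremum over $\mu$ gives:
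\begin{center}
(\textbf{A}) if $\|u\| = 1$ and $\langle u, \cdot \rangle$ is bounded above on $\Lambda$, then $\langle u, \cdot \rangle \ge -K$ on $\Lambda$, so $u \in W$.
\end{center}

\medskip
\noindent\textit{$\Lambda$ is close to $L$.} Let $w$ be the orthogonal projection of $\lambda \in \Lambda$ onto $W$. If $w \neq 0$, then (A) applied to $u = -w/\|w\|$ gives $\|w\| \le K$. Hence $\Lambda \subset L + B_K$.

\medskip
\noindent\textit{$L$ is close to $\Lambda$.} Suppose instead that there are $x_n \in L$ with $r_n = \dist(x_n, \Lambda) \to \infty$. Choose $\lambda_n \in \Lambda$ so that $v_n = \lambda_n - x_n$ satisfies $r_n \le \|v_n\| \le r_n + 1$. After passing to a subsequence, $v_n/\|v_n\|$ converges to a unit vector $u$. Since $\dist(v_n, L) \le K$ and $\|v_n\| \to \infty$, we have $u \in L$.

Fix $\lambda \in \Lambda$. The point $\lambda_n - \lambda$ is within $K$ of $\Lambda$, so its distance $\|v_n - \lambda\|$ from $x_n$ is at least $r_n - K$. Therefore
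\begin{equation}\label{limit}
K + 1 \ \ge \ \|v_n\| - \|v_n - \lambda\| \ = \ \frac{2\langle v_n, \lambda \rangle - \|\lambda\|^2}{\|v_n\| + \|v_n - \lambda\|} \ \longrightarrow \ \langle u, \lambda \rangle.
\end{equation}
Thus $\langle u, \cdot \rangle$ is bounded above on $\Lambda$, and (A) gives $u \in W$. This is impossible for a unit vector of $L = W^{\perp}$. \qed

\subsection{\textbf{Proof of Theorem \ref{meyer-thm}}}

``$\Rightarrow$'': We use the construction of \cite{Fi}. Let $\Lambda$ be an infinite discrete approximate subgroup. It is unbounded, so Theorem \ref{main-thm} gives $L \neq \{0\}$ and $R > 0$ with $\Lambda \subset L + B_R$ and $L \subset \Lambda + B_R$. Choose a lattice $\Gamma$ in $L^{\perp}$ whose non-zero vectors are longer than $2R$. Then $\Lambda' = \Lambda + \Gamma$ is a relatively dense approximate subgroup. For $\gamma \in \Gamma$, the translate $\Lambda + \gamma$ lies in $L + \gamma + B_R$. These sets are pairwise disjoint, and a compact set meets only finitely many of them. Hence $\Lambda'$ is discrete and $\Lambda' \cap (L + B_R) = \Lambda$.

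\medskip
``$\Leftarrow$'': Put $\Lambda = \Lambda' \cap (L + B_R)$. A point of $\Lambda'$ within $R/2$ of $L$ belongs to $\Lambda$, so $L \subset \Lambda + B_{R/2}$. Thus $\Lambda$ is infinite, and $\Lambda - \Lambda \subset L + B_{2R} \subset \Lambda + B_{3R}$. It follows that
\[
\Lambda - \Lambda \subset \Lambda + F', \qquad \mbox{where } F' = (\Lambda' - \Lambda' - \Lambda') \cap B_{3R}.
\]
Let $F$ be finite with $\Lambda' - \Lambda' \subset \Lambda' + F$. Then $\Lambda' - \Lambda' - \Lambda'$ lies in the discrete set $\Lambda' + F + F$, so $F'$ is finite. \qed

\section{\textbf{Approximate subgroups in the Heisenberg group}}

For $g, h \in H_{2n+1}$ we abbreviate $\omega(\pi(g), \pi(h))$ to $\omega(g,h)$. With $\zeta = (0,1)$, and with sums taken in $\bR^{2n+1}$,
\begin{equation}\label{law}
gh = g + h + \tfrac{1}{2}\omega(g,h)\zeta, \qquad g^{-1} = -g, \qquad [g,h] = \omega(g,h)\zeta.
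\end{equation}
As in \cite{Fi}, we use commutators to fill the centre. We separate the cases according to whether the commutators are bounded, in the spirit of \cite{Ma1}. The alternative used in \cite{Fi}, whether they are all trivial, is not enough, since they may form a non-trivial finite set.

\subsection{\textbf{Proof of Theorem \ref{heis-thm}}}

Inverting $\Lambda^2 \subset F\Lambda$ gives $\Lambda^2 \subset \Lambda E$ with $E$ finite. After discarding unused elements, we may assume $E \subset \Lambda^3$. By induction $\Lambda^k \subset \Lambda E^{k-1}$, so every $\Lambda^k$ is discrete.

The set $\Lambda_V = \pi(\Lambda)$ is an approximate subgroup of $V$. Theorem \ref{main-thm} gives a subspace $L \subset V$ and $R > 0$ with $\Lambda_V \subset L + B_R$ and $L \subset \Lambda_V + B_R$. The second inclusion shows that $L$ is contained in $S = \Span(\Lambda_V)$.

\medskip
\noindent\textit{Case 1: $\omega(L,S) \neq 0$.} Pick $v \in \Lambda_V$ such that $\omega(\cdot, v)$ does not vanish on $L$. Then $\omega(\Lambda_V, v)$ is relatively dense in $\bR$. Commutators of elements of $\Lambda$ lie in $\Lambda^4$, so (\ref{law}) gives $Z \subset \Lambda^4 C$ for some compact $C \subset Z$. Put $H' = L \times \bR$ and $D = B_R \times \{0\}$. Then
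\[
\Lambda \subset H'D \qquad \mbox{and} \qquad H' \subset \Lambda Z D \subset \Lambda^5 C D \subset \Lambda E^4 C D,
\]
so $\Lambda$ is relatively dense around $H'$. Moreover, $\Lambda_V \times \{0\} \subset \Lambda Z \subset \Lambda^5 C$. Hence, for compact $Q \subset V$, the set $\Lambda_V \cap Q$ lies in the projection of the finite set $\Lambda^5 \cap (Q \times \{0\})C^{-1}$. Thus $\Lambda_V$ is discrete.

\medskip
\noindent\textit{Case 2: $\omega(L,S) = 0$.} Every element of $\Lambda_V$ lies in $L + (S \cap B_R)$, so $\omega$ is bounded on $\Lambda \times \Lambda$. Since $E \subset \Lambda^3$, it is also bounded on $\Lambda \times E$. Given $\lambda_1, \lambda_2 \in \Lambda$, write $\lambda_1\lambda_2^{-1} = \lambda f$ with $\lambda \in \Lambda$ and $f \in E$. By (\ref{law}),
\[
\lambda_1 - \lambda_2 = \lambda + f + \tfrac{1}{2}\big(\omega(\lambda, f) + \omega(\lambda_1, \lambda_2)\big)\zeta.
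\]
So $\Lambda$, viewed as a subset of $\bR^{2n+1}$, satisfies (\ref{hyp}) for some $K$. By Theorem \ref{main-thm} it is at bounded Euclidean Hausdorff distance from a subspace $H'$, which is non-zero because $\Lambda$ is unbounded.

The subspaces $\pi(H')$ and $L$ are both at bounded Hausdorff distance from $\Lambda_V$, so they coincide. Hence $\omega$ vanishes on $H' \times H'$ and on $H' \times \Lambda$. By (\ref{law}), $H'$ is an abelian subgroup, and $h^{-1}\lambda = \lambda - h$ and $\lambda^{-1}h = h - \lambda$ for all $h \in H'$ and $\lambda \in \Lambda$. Therefore $\Lambda$ is relatively dense around $H'$ in $H_{2n+1}$ as well. \qed

\end{document}
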